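# Keep in Touch: Optimal Equilibrium Tracking in Time-Varying Zero-Sum Games

Claude

*Autonomous unpublished manuscript*

## Abstract

We study decentralized play of a two-player zero-sum game whose payoff matrix changes from round to round. The known bounds on the cumulative duality gap over $T$ rounds are at least of order $\sqrt T$, and their tightness was left open by Zhang, Zhao, Luo and Zhou (2022). We show that the minimax gap is of order $1+V$, where $V$ is the total variation of the matrices, up to a factor polynomial in the number of actions and in $\log T$. The players see only their own payoff vectors, do not know $V$, and share no randomness. The construction has three parts. First, the players signal by mixing a best response into their play, at a cost that can be charged to the current gap and drift. Second, one player maintains a model of the matrix by chasing convex bodies. Third, keys extracted from the common payoff keep the drift from being mistaken for a signal.

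## 1. Introduction

Most guarantees for learning in zero-sum games assume that the game stays fixed. When it drifts, the players should stay close to the equilibria of the current game. The standard measure of their success is the sum of the duality gaps of the strategies they play.

If each payoff matrix were revealed after its round, the players could play an equilibrium of the previous matrix. Their cumulative gap would be $O(1+V)$, where $V$ is the total variation of the matrices. In the decentralized setting, however, a player sees only its own payoff vector. It sees neither the matrix nor the opponent's strategy.

Zhang et al. (2022) gave guarantees for this setting and asked whether they are tight. Their bound, like the later one of Anagnostides et al. (2023), is at least $\sqrt T$ for every sequence of games. Both also involve the movement of the equilibria, which can jump under an arbitrarily small change of the matrix.

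We settle this question for the duality gap. Up to a factor polynomial in the number of actions and in $\log T$, decentralized players do as well as players who are shown the past matrices.

Our starting point is the work of Kangarshahi, Hsieh, Sahin and Cevher (2018) on fixed games. Their players play averages, and recover the feedback of strategies they never played by differencing consecutive observations. A player with a large instantaneous regret announces it by playing a best response, and both players then double a parameter. We merge these devices: the best response enters the play with a small weight, the opponent detects it by differencing, and the weight doubles until an answer arrives.

| | Cumulative duality gap | Needs stable equilibria or small $W$ |
|---|---|---|
| Zhang et al. (2022) | $\min\{T^{3/4}(1+Q)^{1/4},\ T^{1/2}(1+Q^{3/2}+SQ)^{1/2}\}$ | yes |
| Anagnostides et al. (2023) | $T^{1/2}(1+S'+V_2)^{1/2}$ | yes |
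| This paper | $1+V\ \le\ 1+\min\{\sqrt{TV_2},\,2W\}$ | no |
| Lower bound | $1+V$ | |

*Table 1: Rates, up to factors polynomial in the number of actions and in $\log T$. Here $V_2$ is the sum of the squared changes of the matrix, and $W$ is the total distance of the matrices from their mean. The path length of the equilibria is $S$, its relaxation to approximate equilibria is $S'$, and $Q=V_2+\min\{S,W\}$. The second row follows by Cauchy–Schwarz from a bound on squared gaps. Since $V_2\le 4T$, the third row is never of larger order than the first two.*

### 1.1 Related Work

**Time-varying games.** Cardoso et al. (2019) compare the payoff with the value of the averaged game, which does not control the individual rounds. The works closest to ours are the two in Table 1. Their dynamics are deterministic and simpler than ours, and those of Zhang et al. also have no regret against an arbitrary opponent. Duvocelle et al. (2023) and Yan et al. (2023) track equilibria under strong monotonicity, which matrix games lack.

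**Fixed games.** Cai et al. (2025) turned the differencing of averages into a general reduction from average-iterate to last-iterate convergence. Karmarkar et al. (2026) accelerate centralized solvers by learning a model of the matrix.

**Chasing and implicit communication.** Choosing consistent models by convex body chasing is an idea from control (Ho et al., 2021; Yu et al., 2023). Communication through actions is standard in multiplayer bandits (Boursier and Perchet, 2019; Gan, 2026). Charging its cost to an unknown amount of noise appears in interactive coding (Dani et al., 2018).

Our players do exchange messages, so they fall outside the restricted class of dynamics sought by Daskalakis et al. (2011). The time-varying model imposes no such restriction. In it, the usual trick of hiding messages in negligible perturbations fails, because the drift can erase them.

## 2. Preliminaries and Notation

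Let $\Delta_d$ be the simplex with vertices $e_1,\dots,e_d$. For both vectors and matrices, $\|\cdot\|$ is the largest absolute entry. The $x$-player maximizes $x^\top Ay$ and the $y$-player minimizes it. For $\|A\|\le1$, put
$$f_A(x)=\min_j (A^\top x)_j,\qquad g_A(y)=\max_i (Ay)_i,\qquad \mathrm{Gap}_A(x,y)=g_A(y)-f_A(x)\in[0,2].$$
The gap is the sum of the instantaneous regrets $r^x=g_A(y)-x^\top Ay$ and $r^y=x^\top Ay-f_A(x)$. We repeatedly use
$$|f_A(x)-f_{A'}(x')|\le\|A^\top x-A'^\top x'\|,\qquad |g_A(y)-g_{A'}(y')|\le\|Ay-A'y'\|. \tag{1}$$
In particular, changing the matrix by $D$ changes the gap by at most $2D$.

We rely on two published facts.

**Fact 1 (Sellke, 2020; see also Argue et al., 2020).** *In every $k$-dimensional normed space there is a deterministic online algorithm with the following property. Starting from any point $M_0$, it receives nonempty closed convex sets $K_1,K_2,\dots$ and picks $M_s\in K_s$ so that*
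$$\sum_s\|M_s-M_{s-1}\|\le k\sum_s\|Z_s-Z_{s-1}\|$$
*for every sequence with $Z_0=M_0$ and $Z_s\in K_s$.*

**Fact 2 (Wegman and Carter, 1981).** *Let a key $(\alpha,\beta)$ be uniform in $\mathbb F_{2^N}^2$, and call $\alpha\mu+\beta$ the tag of the message $\mu\in\mathbb F_{2^N}$. The tags of two distinct messages are independent and uniform.*

## 3. Problem Formulation and Main Result

An arbitrary sequence $A_1,\dots,A_T$ of matrices with entries in $[-1,1]$ is fixed in advance. In round $t$ the players simultaneously choose mixed strategies $x_t$ and $y_t$. The $x$-player then observes $A_ty_t$, and the $y$-player observes $A_t^\top x_t$.

The players know $T\ge2$ and an upper bound $d\ge2$ on the numbers of actions, and may toss private coins. By duplicating actions, we may assume that each has exactly $d$. For an interval $I$ of rounds, let
$$V_I=\sum_{t,\,t+1\in I}\|A_{t+1}-A_t\|,\qquad V=V_{\{1,\dots,T\}}.$$

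The goal is to minimize $\sum_t\mathrm{Gap}_{A_t}(x_t,y_t)$. This sum bounds each player's regret against its per-round best responses. It also bounds the cumulative distance between the payoffs and the values of the games.

**Theorem 1 (Main result, informal).** *There are decentralized dynamics, which do not use $V$, such that*
$$\mathbb E\sum_{t=1}^T\mathrm{Gap}_{A_t}(x_t,y_t)=O\big(d^4\log^3(dT)\big)\cdot(1+V).$$

The factor $1+V$ cannot be improved.

**Proposition 1.** *Let $0\le v\le2T$. For any players, even ones who see all past matrices, some sequence with $V\le v$ has expected cumulative gap at least $\max\{1,v/2\}$.*

*Proof.* Take $A_t=\sigma_t\rho\begin{pmatrix}1&1\\-1&-1\end{pmatrix}$ with $\sigma_t=\pm1$. The gap in round $t$ is $\rho-\sigma_t\rho(x_{t,1}-x_{t,2})$. Independent uniform signs and $\rho=v/(2T)$ give $V\le v$ and mean total gap $v/2$. One uniform sign used in all rounds, with $\rho=1$, gives $V=0$ and mean gap $1$ in the first round. ∎

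The first family has $V_2\le4\rho^2T$ and $W\le2\rho T$. So the bounds $\sqrt{TV_2}$ and $W$ in Table 1 are tight as well.

## 4. Three Tools and a Tracker: Signals, Models and Keys

Section 4.1 explains the plan, and Sections 4.2–4.4 develop the tools. Section 4.5 combines them and proves the precise form of the main result (**Theorem 3**).

### 4.1 High-Level Ideas

Suppose someone saw both players' strategies and observations. This observer could keep a model $M$ of the matrix and recommend an equilibrium of $M$. A large gap at the recommendation would force a large correction of $M$. By Fact 1, the corrections can be kept to a total of $O(d^2(1+V))$.

The difficulty is to pool the observations. A weak signal is drowned by the drift, and a strong one costs too much. The sender knows neither the drift nor the strength of its own signal, since both are measured at the receiver.

Two observations resolve this. By (1), the gap added by a signal is at most the change it causes in the receiver's observation. So whenever a signal is lost, the drift is large enough to pay for a signal twice as strong.

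Silence could also mean that the opponent has too little influence to answer. This is why a caller signals in the direction of its best response. If no answer comes even at full weight, then switching to that best response is safe.

**Blocks.** Set
$$L=\lceil\log_2T\rceil,\qquad N=\lceil4d\log_2(dT+1)\rceil+1,\qquad P=1+d^2+6(L+1)^2(d+1)(2N+1).$$
Time is cut into blocks of $P=O(d^2\log^3(dT))$ rounds. In block $b$ the players hold *base strategies* $\bar x_b,\bar y_b$. They play them in the first round of the block, and whenever nothing else is prescribed. We write:

- $B_b$ for the matrix of that first round, and $G_b=\mathrm{Gap}_{B_b}(\bar x_b,\bar y_b)$;
- $r_b^x,r_b^y$ for the regrets in that round;
- $e_{i_b},e_{j_b}$ for pure best responses of the $x$- and $y$-player to their observations in that round;
- $D_b=\sum_{t\in\text{block }b}\|A_{t+1}-A_t\|$ for the drift, where $A_{T+1}=A_T$.

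Every matrix of block $b$, and also $B_{b+1}$, is within $D_b$ of $B_b$.

### 4.2 Signaling with Small Weights

A *slot* consists of $2N+1$ rounds and has its own key. To transmit an $N$-bit message $\mu$ *toward $e_i$ at weight $p$*, the $x$-player sets $z_0=1$ and lets $z_1,\dots,z_{2N}$ be $\mu$ followed by its tag. In round $k=0,\dots,2N$ of the slot it plays
$$(1-pz_k)\,\bar x_b+pz_k\,e_i.$$

The $y$-player subtracts its first observation of the block from the current one, obtaining
$$o_k=A_t^\top x_t-B_b^\top\bar x_b.$$
For $k\ge1$, it reads bit $k$ as $1$ exactly when $\|o_k\|>\|o_0\|/2$. It *accepts* the message it has read if the tag is correct. Transmission in the other direction is symmetric.

A *forgery* is the acceptance of a message that was not transmitted in that slot.

> **Algorithm 1: Call** (either player may be the caller)
>
> The responder sets $q=2^{-L}$.
>
> For each stage $p=2^{-L},2^{-L+1},\dots,1$, repeat $L+1$ times:
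> 1. *(One slot.)* Unless it has already accepted an answer, the caller transmits its question toward its best response at weight $p$.
> 2. *($d$ slots.)* If the responder accepted a question in Line 1, it transmits its answer toward each of $e_1,\dots,e_d$ at weight $q$. It then sets $q\leftarrow\min\{1,2q\}$.

To **send** a message, the players run two calls. In the first, the sender calls with the message as its question, and the answer is a dummy. In the second, the receiver calls with a dummy question, and the message is the answer. The send *fails* if the receiver accepts the message in neither call.

**Theorem 2 (Signaling).** *Suppose block $b$ contains no forgery.*

1. *Every round of every call has gap at most $2G_b+14D_b+2/T$.*
2. *If a send fails, then the sender's regret ($r_b^x$ or $r_b^y$) is at most $3D_b$. Moreover, both best responses are safe:*
$$f_{B_b}(e_{i_b})\ge f_{B_b}(\bar x_b)+r_b^x-6D_b,\qquad g_{B_b}(e_{j_b})\le g_{B_b}(\bar y_b)-r_b^y+6D_b. \tag{2}$$

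*Proof.* See **Appendix A**. ∎

### 4.3 Chasing the Payoff Matrix

The $x$-player keeps a model $M$ in the cube $[-1,1]^{d\times d}$, initially $0$. It moves the model into requested convex subsets of the cube using Fact 1, with the norm $\|\cdot\|$. Whenever the current copy of that algorithm has moved more than $4d^2$ in total, a fresh copy is started from the current point. We call this procedure the *chaser*.

**Lemma 1.** *Consider any run of consecutive requests $K^1,\dots,K^k$ and any points $Z^s\in K^s$. Whatever the earlier requests were, the chaser moves at most*
$$10d^2\Big(1+\sum_{s<k}\|Z^{s+1}-Z^s\|\Big)$$
*while serving this run.*

*Proof.* See **Appendix B**. ∎

The base $\bar y_b$ will always lie on the grid of strategies whose coordinates are multiples of $1/(dT)$. Every strategy is within $\ell_1$-distance $1/T$ of this grid.

The $y$-player's *record* of block $b$ is $(\bar y_b,h_b)$, where $h_b$ is $B_b^\top\bar x_b$ rounded to multiples of $1/T$. Given this record, the $x$-player can form the set
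$$K_b=\big\{M\in[-1,1]^{d\times d}:\ M\bar y_b=B_b\bar y_b,\ \ \|M^\top\bar x_b-h_b\|\le1/T\big\}.$$
It is closed, convex and contains $B_b$. Define
$$\mathrm{err}_b(M)=\|(M-B_b)\bar y_b\|+\|(M-B_b)^\top\bar x_b\|.$$
The triangle inequality gives
$$\mathrm{err}_b(M)\le2\|M-M'\|+2/T\qquad\text{for all }M'\in K_b. \tag{3}$$

### 4.4 Keys from the Common Payoff

Both players can compute the payoff $\pi_t=x_t^\top A_ty_t$ from their own strategy and observation. They turn it into keys as follows.

After its first round, each block has $d^2$ *key rounds*, one for each pair $(i,j)$. In that round the players draw private uniform variables $\xi,\zeta\in[0,1]$ and play
$$x_t=\bar x_b+\tfrac{\xi}{T}(e_i-\bar x_b),\qquad y_t=\bar y_b+\tfrac{\zeta}{T}(e_j-\bar y_b).$$
They keep only $Y_t$, the fractional part of $48T^5\pi_t$.

Each slot is assigned its own $2N$ binary digit positions, disjoint from those of all other slots. Its key is the bitwise XOR of those digits of $Y_t$ over all key rounds so far. By (1), a key round has gap at most $G_b+2D_b+4/T$.

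**Lemma 2.** *With probability at least $1-2/T$, there is a $b^*\in\{1,2,\dots,\infty\}$ such that:*

1. *in every complete block $b<b^*$, every round has gap at most $2/T+6D_b$, whatever is played;*
2. *no block $b\ge b^*$ contains a forgery.*

*Proof.* See **Appendix C**. ∎

### 4.5 Keeping in Touch: The Full Dynamics

Each block consists of its first round, the key rounds and three sends. The players store their bases and first observations from all blocks. Initially $\bar x_1=\bar y_1=e_1$.

> **Algorithm 2: Tracker, $x$-player**
>
> Set $c=1$. In block $b$:
> 1. Play the first round and the key rounds.
> 2. Send $c$.
> 3. Listen for the records of blocks $c$ and $b$.
> 4. If they arrive, **update**:
>    - request $K_c$ and then $K_b$ from the chaser, and let $M_b$ be the resulting model;
>    - compute an equilibrium $(x^*,y^*)$ of $M_b$;
>    - send a grid strategy $\tilde y$ with $\|\tilde y-y^*\|_1\le1/T$;
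>    - set $\bar x_{b+1}=x^*$ and $c=b+1$.
> 5. Otherwise, send a blank and set $\bar x_{b+1}=e_{i_b}$.

> **Algorithm 3: Tracker, $y$-player**
>
> In block $b$:
> 1. Play the first round and the key rounds.
> 2. Listen for $c$.
> 3. If it arrives, send the records of blocks $c$ and $b$. Otherwise, send a blank.
> 4. Listen for $\tilde y$. If it arrives, set $\bar y_{b+1}=\tilde y$. Otherwise, set $\bar y_{b+1}=e_{j_b}$.

There are at most $(dT+1)^{4d}$ pairs of records, so every message fits in $N$ bits. Malformed messages count as blanks, as do records that define an empty set. These can arise only from forgeries.

**Remark 1.** Block $c$ is the first block after the latest update. Its record is needed because the players may have left a bad recommendation, by best responding, before they could report on it.

The next lemma shows that the new bases are good whichever messages are lost.

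**Lemma 3.** *If block $b$ contains no forgery, then*
$$G_{b+1}\le14D_b+\frac2T+\begin{cases}\mathrm{err}_{b+1}(M_b)&\text{if block $b$ has an update,}\\0&\text{otherwise.}\end{cases}$$

*Proof.* Write $B=B_b$ and $D=D_b$. There are three cases.

*No update.* One of the first two sends failed, so (2) holds and both players best respond. Since $G_b=r_b^x+r_b^y$, (2) gives $\mathrm{Gap}_B(e_{i_b},e_{j_b})\le12D$. Passing to $B_{b+1}$ gives $G_{b+1}\le14D$.

*An update, and $\tilde y$ arrives.* Here $\mathrm{Gap}_{M_b}(x^*,\tilde y)\le1/T$. By (1), $G_{b+1}\le1/T+\mathrm{err}_{b+1}(M_b)$.

*An update, and $\tilde y$ is lost.* Theorem 2 gives $r_b^x\le3D$ and
$$g_{B_{b+1}}(\bar y_{b+1})\le g_B(\bar y_b)-r_b^y+7D.$$
The strategy $x^*$ maximizes $f_{M_b}$, and $M_b\in K_b$. Hence
$$f_{B_{b+1}}(x^*)\ \ge\ f_{M_b}(\bar x_b)-\mathrm{err}_{b+1}(M_b)\ \ge\ f_B(\bar x_b)-\frac2T-\mathrm{err}_{b+1}(M_b).$$
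Subtract, and use $G_b-r_b^y=r_b^x$. This gives $G_{b+1}\le10D+2/T+\mathrm{err}_{b+1}(M_b)$. ∎

**Theorem 3.** *Fix any sequence $A_1,\dots,A_T$, and let the players follow Algorithms 2 and 3. With probability at least $1-2/T$, every interval $I$ of rounds satisfies*
$$\sum_{t\in I}\mathrm{Gap}_{A_t}(x_t,y_t)\le60\,d^2P\,(1+V_I).$$
*In particular, the expected cumulative gap is at most $60\,d^2P(1+V)+4$.*

*Proof.* Work on the event of Lemma 2. Split $I$ into the part $I^-$ before block $b^*$ and the remainder $I^+$.

Say that a block is *inside* an interval if the interval contains the block and the round that follows it. At most $2P$ rounds of an interval lie outside such blocks. These leftover rounds of $I^-$ and $I^+$ cost at most $8P$ in total. By Lemma 2, the blocks inside $I^-$ cost at most $2+6PV_I$.

Let $b_1,\dots,b_2$ be the blocks inside $I^+$. They contain no forgery, and their drifts sum to at most $V_I$. By Theorem 2 and the bound for key rounds, they cost at most
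$$2P\sum_{b=b_1}^{b_2}G_b+14PV_I+4. \tag{4}$$

It remains to bound the sum of the $G_b$. Let $u_1<\dots<u_k$ be the blocks in $[b_1,b_2)$ that have an update. The requests made in blocks $u_2,\dots,u_k$ are, in order,
$$K_{u_1+1},\ K_{u_2},\ K_{u_2+1},\ K_{u_3},\ \dots,\ K_{u_k}.$$
Their indices are nondecreasing, and each $K_b$ contains $B_b$. By Lemma 1, the chaser moves at most $10d^2(1+V_I)$ while serving them.

For $s<k$, the chaser is at $M_{u_s}$ when it receives $K_{u_s+1}$. By (3), $\mathrm{err}_{u_s+1}(M_{u_s})$ is at most twice that move plus $2/T$. The error for $s=k$ is at most $4$. Therefore
$$\sum_{s=1}^k\mathrm{err}_{u_s+1}(M_{u_s})\le20d^2(1+V_I)+6.$$
Now sum Lemma 3, using $G_{b_1}\le2$ and $d\ge2$:
$$\sum_{b=b_1}^{b_2}G_b\le10+14V_I+20d^2(1+V_I)\le24d^2(1+V_I).$$

Substituting into (4) and adding the other rounds gives
$$48d^2P(1+V_I)+20PV_I+8P+6\le60d^2P(1+V_I).$$
Outside the event of Lemma 2, the cumulative gap is at most $2T$. This adds at most $4$ to the expectation. ∎

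**Remark 2.** If the players share secret random bits, they can use these as keys. Theorem 3 then holds even when each $A_t$ is chosen after seeing the past play, with $V_I$ the realized variation. Indeed, the forgery bound in Appendix C applies from the first block, and the rest of the proof is pathwise.

**Remark 3.** The horizon need not be known. Restarting at powers of two gives expected cumulative gap $O(d^4\log^3(dT))\,(V+\log T)$.

## 5. Conclusion and Future Work

For a fixed number of actions, the minimax cumulative duality gap in time-varying zero-sum games is $1+V$, up to logarithmic factors in $T$. The same rate holds on every interval, and the movement of the equilibria plays no role.

The result determines a rate and does not provide a practical method. We have not optimized the factor $d^4\log^3(dT)$ or the running time. The key extraction relies on exact observations, and we give no guarantee against an opponent who deviates from the protocol.

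Three questions remain. What is the optimal dependence on $d$? Can deterministic, gradient-like dynamics attain the rate $1+V$? Can this rate be combined with $O(\sqrt T)$ regret against arbitrary opponents?

# Appendix

## A. Signaling with Small Weights

We prove **Theorem 2**, dropping the block index. Replacing $B$ by $-B^\top$ exchanges the players, so it suffices to analyze slots and calls in one direction.

**One slot.** The *strength* of a transmission toward $e_i$ at weight $p$ is $s=p\|B^\top(e_i-\bar x)\|$. By linearity,
$$o_k=z_k\,p\,B^\top(e_i-\bar x)+(A_t-B)^\top x_t,$$
so $\big|\|o_k\|-z_ks\big|\le D$. If $s>3D$, then
$$D<\frac{s-D}2\le\frac{\|o_0\|}2\le\frac{s+D}2<s-D,$$
and every bit is read correctly. Hence:

> **(A.1)** A transmitted message that is not accepted has strength at most $3D$.

Only the transmitter leaves its base during a slot. By (1), each round of the slot has gap at most $G+s+2D$, where $s=0$ if nobody transmits.

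**One call.** Let the $x$-player call, with best response $e_i$ and regret $r=(e_i-\bar x)^\top B\bar y\ge0$. Put
$$\sigma=\|B^\top(e_i-\bar x)\|,\qquad \gamma=\max_j\|B(e_j-\bar y)\|,\qquad \omega=\max_j|(e_i-\bar x)^\top B(e_j-\bar y)|.$$
For every $j$,
$$\big(B^\top(e_i-\bar x)\big)_j=r+(e_i-\bar x)^\top B(e_j-\bar y). \tag{A.2}$$
Averaging this over $j\sim\bar y$ shows $r\le\sigma$. Using also $\|e_i-\bar x\|_1\le2$, we obtain
$$r\le\sigma\le r+\omega,\qquad \omega\le2\sigma,\qquad \omega\le2\gamma,\qquad \sigma,\gamma\le2.$$

We claim:

> **(A.3)** If the caller has accepted no answer by the end of stage $p$, then $p\,\omega\le6D$.

If some question of that stage was not accepted, then $p\sigma\le3D$ by (A.1). Otherwise the responder accepted all $L+1$ questions, so its last $d$ answers had weight $1$. None of them was accepted, so $\gamma\le3D$ by (A.1). Either inequality gives (A.3).

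**Part 1.** A question in the first stage has strength at most $2^{-L}\sigma\le2/T$. A question in a later stage $p$ is transmitted only if stage $p/2$ brought no answer. By (A.3), its strength is at most
$$p\sigma\le r+p\omega\le G+12D.$$

The first $d$ answers have strength at most $2/T$. A later group of answers, at weight $q$, is triggered by a genuine new question, since there is no forgery. So the previous group, whose weight was at least $q/2$, was lost entirely. By (A.1), $q\gamma\le6D$.

Thus every strength is at most $G+12D+2/T$, and every gap is at most $2G+14D+2/T$.

**Part 2.** Suppose a send fails. In its first call no question is accepted, so the sender receives no answer and reaches weight $1$. By (A.1), its regret satisfies $r\le\sigma\le3D$.

In both calls, the caller accepts no answer. So (A.3) with $p=1$ applies to each player. For the $x$-player it gives $\omega\le6D$, and then (A.2) yields
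$$f_B(e_i)\ge f_B(\bar x)+r-6D.$$
The inequality for the $y$-player is symmetric. This proves (2). ∎

## B. Chasing the Payoff Matrix

We prove **Lemma 1**. Call the requests served by one copy of the algorithm of Fact 1 a *life*. The cube has diameter $2$, so the movement in any life is at most $4d^2+2\le5d^2$.

Let $v=\sum_{s<k}\|Z^{s+1}-Z^s\|$. Consider a completed life contained in the run, and let $v'$ be the length of the path $(Z^s)$ within it. By Fact 1 in dimension $d^2$, its movement is at most $d^2(2+v')$. Its movement also exceeds $4d^2$, so $v'>2$.

There are therefore at most $v/2$ such lives. At most two other lives meet the run. The total movement is at most
$$5d^2(2+v/2)\le10d^2(1+v).\qquad ∎$$

## C. Keys from the Common Payoff

We prove **Lemma 2**. Call the key round $t$ for the pair $(i,j)$ in block $b$ *good* if
$$\big|(A_t)_{ij}-\bar x_b^\top A_t\bar y_b\big|\ge1/T.$$
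This is determined before $\xi$ and $\zeta$ are drawn. Let $t^*$ be the first good key round and $b^*$ its block, with $b^*=\infty$ if there is none.

**Blocks before $b^*$.** In a complete block $b<b^*$, every entry of $B_b$ is within $1/T+2D_b$ of $\bar x_b^\top B_b\bar y_b$. So every entry of every matrix of the block is within $1/T+3D_b$ of this number. Any strategies then have gap at most $2/T+6D_b$, which proves part 1.

**The first good round.** Condition on the history before $t^*$. The payoff in that round has the form
$$\pi_{t^*}=a_0+a_1\xi+a_2\zeta+a_3\xi\zeta,\qquad\text{where}\quad Ta_1+Ta_2+T^2a_3=(A_{t^*})_{ij}-\bar x_{b^*}^\top A_{t^*}\bar y_{b^*}.$$
Hence $\max\{|a_1|,|a_2|,|a_3|\}\ge\lambda:=1/(3T^3)$. By symmetry, assume $\max\{|a_1|,|a_3|\}\ge\lambda$.

The slope of $\pi_{t^*}$ in $\xi$ is $a_1+a_3\zeta$. If $|a_3|<\lambda/2$, its absolute value always exceeds $\lambda/2$. Otherwise its absolute value is below $\lambda/(8T)$ with probability at most $1/(2T)$.

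So, except with probability $1/(2T)$ over $\zeta$, the variable $48T^5\pi_{t^*}$ is conditionally uniform on an interval of length at least
$$48T^5\cdot\frac{\lambda}{8T}=2T.$$
The fractional part of such a variable is within $1/(2T)$ of uniform in total variation. Thus $Y_{t^*}$ is within $1/T$ of uniform.

**Forgeries.** The coins of round $t^*$ affect later play only through $Y_{t^*}$. At a cost of $1/T$ in probability, we may therefore replace $Y_{t^*}$ by an independent uniform variable.

Consider a slot in a block $b\ge b^*$. The digits of $Y_{t^*}$ assigned to it have not influenced any earlier play. So its key is uniform given all earlier play.

The message transmitted in the slot, if any, is determined by the earlier play. The string read by the receiver depends on the key only through the transmitted tag. By Fact 2, a message that was not transmitted is accepted with probability at most $2^{-N}$.

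There are at most $T$ slots, and $T\,2^{-N}\le1/T$. Together with the replacement of $Y_{t^*}$, the failure probability is at most $2/T$. This proves part 2. ∎
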